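\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\newcommand{\eps}{\epsilon}

\title{Approximate Gross Substitutes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When bidders have gross substitutes (GS) valuations, Walrasian equilibria exist and welfare can be maximized in polynomial time. Like modularity and submodularity, the GS property is characterized by simple inequalities. We ask what survives when these inequalities hold only up to an additive error $\eps$.

The first question is whether such a function must be close to a GS function. For modularity the corresponding distance is $O(\eps)$, and for submodularity it is $O(n^2\eps)$, where $n$ is the number of items. We prove that for gross substitutes the worst-case distance is $2^{2^{\Theta(n)}}\eps$. The lower bound holds for a valuation that is exactly submodular.

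The second question is whether the economic and algorithmic guarantees are lost as well. They are not. Every market with such valuations has an approximate Walrasian equilibrium with total error $O(n^2\eps)$. It can be found in polynomial time by value queries, and its welfare is within $O(n^2\eps)$ of the optimum. Both bounds are tight up to a constant factor.
\end{abstract}

\section{Introduction}

Most positive results on optimizing set functions assume that the function belongs to a well-behaved class. Functions that come from measurements seldom belong to such a class exactly, so one would like the results to degrade gracefully. Feige, Feldman and Talgam-Cohen~\cite{FFT} call this property \emph{stability}. They point out that there are two natural ways of being close to a class. A function may be pointwise close to a member of the class, or it may nearly satisfy the inequalities that define the class. Their motivating examples of tractable problems are submodular minimization and welfare maximization with gross substitutes, and they study linear functions as a first case.

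For linear functions the two notions agree up to a universal constant, by a theorem of Kalton and Roberts~\cite{KR}. For submodular functions they agree up to a factor of $O(n^2)$~\cite{CDK}. In both cases a small violation of the axioms can thus be treated as a small amount of noise. This paper deals with the remaining example, gross substitutes.

Let $U$ be a set of $n$ items. We abbreviate $S\cup\{i,j\}$ to $Sij$, and so on. A set function $f:2^U\to\mathbb R$ is \emph{$\eps$-GS} if for every set $S$ and distinct items outside $S$,
\begin{align}
f(Sij)+f(S)&\le f(Si)+f(Sj)+\eps,\label{eq:sub}\\
f(Sij)+f(Sk)&\le \max\{f(Sik)+f(Sj),\ f(Sjk)+f(Si)\}+\eps.\label{eq:trip}
\end{align}
It is \emph{GS} if it is $0$-GS. A \emph{valuation} is a monotone set function with $f(\emptyset)=0$. For valuations, this definition of GS is equivalent to the original definition of Kelso and Crawford in terms of prices~\cite{KC,RGP}.

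\subsection{Our results and techniques}

\paragraph{Distance to gross substitutes}
Two functions are \emph{$\Delta$-close} if they differ by at most $\Delta$ on every set. A function that is $\Delta$-close to a GS function is $4\Delta$-GS. For the converse, let $K(n)$ be the least number such that every $\eps$-GS function on $n$ items is $K(n)\eps$-close to a GS function. This is the analog of the Kalton constants of~\cite{FFT}.

\begin{theorem}[Distance]\label{thm:distance}
There is a constant $c>0$ such that for all sufficiently large $n$,
\[
2^{2^{cn}}\ \le\ K(n)\ \le\ 2^{2^n+n}.
\]
The lower bound is witnessed by a submodular valuation.
\end{theorem}

If our example is scaled so that $f(U)=1$, it violates the axioms by a doubly exponentially small amount, and yet its distance from every GS function is $\Omega(1/n)$. So checking all the axioms to polynomially many bits of precision does not show that a valuation is $o(1/n)$-close to gross substitutes.

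The proof embeds in one valuation a chain of exponentially many equations $a_{\tau+1}=2a_\tau$, together with the equation $a_0=0$. Every nearby GS function must satisfy all of them. Our valuation satisfies all except $a_0=0$, which it misses by a constant.

\paragraph{Equilibria and welfare}
Theorem~\ref{thm:distance} rules out the obvious way of proving stability, which is to pass to a nearby GS function. We show that the guarantees are nevertheless stable.

Consider $m\ge2$ bidders with valuations $f_1,\dots,f_m$. An \emph{allocation} is a partition $(S_1,\dots,S_m)$ of $U$, and its \emph{welfare} is $\sum_a f_a(S_a)$. An allocation and a price vector $p\ge0$ form a \emph{$\gamma$-equilibrium} if
\[
\sum_{a=1}^m\Big(\max_{T\subseteq U}\{f_a(T)-p(T)\}-\big(f_a(S_a)-p(S_a)\big)\Big)\le\gamma .
\]
A $0$-equilibrium is a Walrasian equilibrium. The welfare of a $\gamma$-equilibrium is within $\gamma$ of the optimum.

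\begin{theorem}[Equilibria]\label{thm:equilibrium}
Let $\eps>0$. Every market with $\eps$-GS valuations has an $8n^2\eps$-equilibrium. A deterministic algorithm that is given $\eps$ finds one using $\mathrm{poly}(n,m,\log(2+V/\eps))$ value queries and arithmetic operations, where $V=\max_a f_a(U)$. If the valuations satisfy the stronger $\eps$-exchange condition of Section~\ref{sec:exchange}, the error improves to $2n(4+\ln n)\eps$.
\end{theorem}

The algorithm trades items along cycles. The difficulty is that a bidder who makes several swaps at once may gain much less than the sum of the individual gains. We give a condition under which this cannot happen, and choose the cycle so that the condition holds for all bidders.

\begin{theorem}[Tightness and converse]\label{thm:tight}\leavevmode
\begin{enumerate}
\item For even $n$ there are two $\eps$-GS valuations that have no $\gamma$-equilibrium with $\gamma<n^2\eps/8$.
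\item For two $\eps$-GS valuations, finding with constant probability an allocation that loses less than $n^2\eps/256$ in welfare requires $2^{\Omega(n)}$ value queries.
\item If a valuation $f$ is not $\eps$-GS, there is a GS valuation $h$ such that $f$ and $h$ have no $\eps/2$-equilibrium.
\end{enumerate}
\end{theorem}

Part 3 and Theorem~\ref{thm:equilibrium} give a quantitative form of the maximal domain theorem of Gul and Stacchetti~\cite{GS}. Up to a factor of $O(n^2)$, the worst equilibrium error that a valuation causes in a market of GS bidders equals its largest violation of \eqref{eq:sub} and \eqref{eq:trip}. Its distance from the class can be larger than this by a doubly exponential factor.

We leave open the best value of $c$, and whether the logarithm in the last bound of Theorem~\ref{thm:equilibrium} is needed.

\subsection{Additional Related Work}

Approximate modularity was brought to computer science by Chierichetti, Das, Dasgupta and Kumar~\cite{CDDK}. For work on the Kalton constants after~\cite{FFT}, see~\cite{GGK,HK}. The bound of~\cite{CDK} for submodularity is obtained by adding a concave function of $|S|$. This repair has no effect on \eqref{eq:trip}.

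Roughgarden, Talgam-Cohen and Vondr\'ak~\cite{RTV} study valuations that are assumed to be multiplicatively close to GS valuations. They prove strong lower bounds for value queries, and positive results under additional assumptions. Dobzinski, Feige, Feldman and Paes Leme~\cite{DFFP} show that every submodular valuation satisfies a multiplicative form of \eqref{eq:trip} within a factor $3/4$, while some cannot be approximated by GS valuations within a factor $o(\log n/\log\log n)$. There the violations may be comparable to the marginal values, whereas Theorem~\ref{thm:distance} concerns tiny violations.

GS functions are closely tied to the valuated matroids of Dress and Wenzel~\cite{DW,FY}. In rank two these are tree metrics, and Gromov's tree approximation lemma~\cite{Gromov} gives stability with a loss of $O(\log n)$. Our algorithm builds on Murota's cycle canceling for exact valuated matroids~\cite{Mur96}. The idea of a threshold that grows with the length of the cycle is taken from Brown, Laddha, Pittu, Singh and Tetali~\cite{BLPST}, who used it to maximize determinants. Lemma~\ref{lem:simul} replaces their estimates on determinants by an argument that uses only the exchange inequality.

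\paragraph{Organization}
Section~\ref{sec:prelim} collects basic facts. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two bounds of Theorem~\ref{thm:distance}. Section~\ref{sec:alg} proves Theorem~\ref{thm:equilibrium}, and Appendix~\ref{app:tight} proves Theorem~\ref{thm:tight}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Approximate Gross Substitutes and Exchanges}\label{sec:exchange}

Approximately GS functions arise even without noise.

\begin{example}[Log-determinants]
Let $f(S)$ be the natural logarithm of the Gram determinant of $(v_i)_{i\in S}$, where $v_1,\dots,v_n$ are linearly independent. Then $f(Sij)+f(S)-f(Si)-f(Sj)=\ln\sin^2\theta_{ij}$, where $\theta_{ij}$ is the angle between the components of $v_i$ and $v_j$ orthogonal to the vectors of $S$. Since $\sin\theta_{ij}\le\sin\theta_{ik}+\sin\theta_{jk}$, the function $f$ is $(\ln4)$-GS.
\end{example}

A \emph{dummy} is an added item that never affects the value of a set. Adding dummies preserves the $\eps$-GS property: inequality \eqref{eq:trip} with $k$ a dummy is \eqref{eq:sub}, and the other new inequalities are trivial.

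\begin{lemma}[Four-point condition]\label{lem:four}
If $f$ is $\eps$-GS and $a,b,c,d\notin R$ are distinct, then
\[
f(Rab)+f(Rcd)\le\max\{f(Rac)+f(Rbd),\ f(Rad)+f(Rbc)\}+2\eps .
\]
\end{lemma}

\begin{proof}
Put $\delta_{ij}=f(Rij)-f(Ri)-f(Rj)$, so that \eqref{eq:trip} reads $\delta_{ij}\le\max\{\delta_{ik},\delta_{jk}\}+\eps$. Consider the $2\times2$ matrix of $\delta$ with rows $a,b$ and columns $c,d$. We need a diagonal with sum at least $\delta_{ab}+\delta_{cd}-2\eps$, and by symmetry we may assume $\delta_{ab}\ge\delta_{cd}$. In each column mark an entry that is at least $\delta_{ab}-\eps$. If the marks are in different rows we are done. Otherwise the unmarked row has an entry that is at least $\delta_{cd}-\eps$, and the diagonal through it works.
\end{proof}

For $\eps=0$ the lemma says that the largest of the three sums is attained at least twice. We call this the \emph{exact four-point condition}.

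A \emph{swap} turns $S$ into $S-i+j$, where $i\in S$ and $j\notin S$. The sets obtained by one swap are the \emph{neighbors} of $S$. A pair $S,T$ of equal size \emph{has exchange error at most $\eta$} if for every $i\in S\setminus T$ there is $j\in T\setminus S$ with
\[
f(S)+f(T)\le f(S-i+j)+f(T+i-j)+\eta .
\]
We say that $f$ satisfies the \emph{$\eta$-exchange condition} if this holds for all pairs of equal size, where the sets may contain dummies. The next lemma keeps track of errors in Murota's proof of the local exchange theorem~\cite{Mur03}. A similar computation for log-concave polynomials appears in~\cite{ALOVV}.

\begin{lemma}[Local to global]\label{lem:exchange}
If $f$ is $\eps$-GS, every pair $S,T$ of equal size with $|S\setminus T|=d\ge1$ has exchange error at most $2(d-1)\eps$.
\end{lemma}

\begin{proof}
The case $d=1$ is trivial. For $d\ge2$, fix $i\in S\setminus T$ and another item $i'\in S\setminus T$. Write $c_j=f(S-i+j)$. Choose $j'\in T\setminus S$ maximizing $c_{j'}+f(T+i'-j')$, and let $T'=T+i'-j'$. By induction there is $j\in T'\setminus S$ with
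\[
f(S)+f(T')\le c_j+f(T'+i-j)+2(d-2)\eps .
\]
By Lemma~\ref{lem:four} with $R=T-j-j'$,
\[
f(T'+i-j)+f(T)\le\max\{f(T+i-j)+f(T'),\ f(T+i-j')+f(T+i'-j)\}+2\eps .
\]
Add the two inequalities and use $c_j+f(T+i'-j)\le c_{j'}+f(T')$. The result is
\[
f(S)+f(T)\le\max\{c_j+f(T+i-j),\ c_{j'}+f(T+i-j')\}+2(d-1)\eps. \qedhere
\]
\end{proof}

Dummies in $S\setminus T$ can be cancelled against dummies in $T\setminus S$ until $d\le n$. Hence every $\eps$-GS function satisfies the $2n\eps$-exchange condition, and every function that is $\Delta$-close to a GS function satisfies the $4\Delta$-exchange condition. Conversely, the case $d=2$ of the $\eta$-exchange condition implies that $f$ is $\eta$-GS. So Theorem~\ref{thm:distance} holds for either notion of violation.

\subsection{Approximate Equilibria}

A \emph{fractional allocation} gives each bidder $a$ a random set $T_a$, such that $\sum_a\Pr[j\in T_a]\le1$ for every item $j$.

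\begin{observation}\label{obs:weak}
If $(S_1,\dots,S_m)$ and $p$ form a $\gamma$-equilibrium, then every fractional allocation satisfies $\sum_a\mathbb E f_a(T_a)\le\sum_a f_a(S_a)+\gamma$.
\end{observation}

\begin{proof}
We have $\sum_a\mathbb E[f_a(T_a)-p(T_a)]\le\sum_a f_a(S_a)-p(U)+\gamma$ and $\sum_a\mathbb E\,p(T_a)\le p(U)$.
\end{proof}

\subsection{Results from the Literature}

We use one known result, which extends a function from the sets of a fixed size to all sets.

\begin{theorem}[\cite{DW,Mur03}]\label{thm:extend}
Let $\omega$ be a real function on the $r$-subsets of $U$ that satisfies the exact four-point condition, and let $\Lambda\ge0$. Then the function $S\mapsto\max_{|B|=r}\{\omega(B)-\Lambda|B\setminus S|\}$ is GS.
\end{theorem}

In the language of \cite[Chapter 6]{Mur03}, $\omega$ is M-concave by the local exchange theorem. The displayed function is its convolution with the separable concave function $z\mapsto\Lambda\sum_i\min\{z_i,0\}$, restricted to $\{0,1\}^U$. Both operations preserve M$^\natural$-concavity, which implies \eqref{eq:sub} and \eqref{eq:trip} with $\eps=0$.

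\section{Upper Bound on the Distance}\label{sec:upper}

The upper bound is an instance of Hoffman's error bound for linear inequalities~\cite{Hoffman}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:distance}]
View an $\eps$-GS function $f$ as a vector in $\mathbb R^D$, where $D=2^n$. For each $S$ and $\{i,j,k\}$, name the three sums in \eqref{eq:trip} so that $\sigma_1(f)\ge\sigma_2(f)\ge\sigma_3(f)$. Consider the system that requires $\sigma_1(g)=\sigma_2(g)\ge\sigma_3(g)$ for all such triples, as well as \eqref{eq:sub} with $\eps=0$. Write it as $Ag\le0$. Every solution is GS, every entry of $Af$ is at most $\eps$, and every row of $A$ has four nonzero entries, each $\pm1$.

By linear programming duality, the $\ell_\infty$ distance from $f$ to the set of solutions is
\[
\max\{\lambda^{\top}Af:\ \lambda\ge0,\ \|A^{\top}\lambda\|_1\le1\}.
\]
Fixing $A^\top\lambda$ and passing to a basic optimal solution, we may assume that $\lambda$ is supported on linearly independent rows. There are at most $D$ of these. Every minor of $A$ is an integer of absolute value at most $2^D$, by Hadamard's inequality. By Cramer's rule every entry of $\lambda$ is then at most $2^D$. So the distance is at most $D2^D\eps$.
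\end{proof}

\section{Lower Bound on the Distance}\label{sec:lower}

\subsection{Our Approach}

We work with the sets of one size $r$. If a function is linear on the neighbors of a set $Z$, its value at $Z$ can be lowered by any amount without violating the four-point condition. We call this a \emph{dent}. Dents are the valued form of the sparse non-bases that Knuth used to count matroids~\cite{Knuth}. For us they serve as constraints, because a deep dent forces every nearby GS function to be \emph{exactly} linear on the neighbors of $Z$. A suitable sequence of dents then acts as a wire, along which the exchange rate between two items is constant.

The wires run through a piecewise linear background whose pieces have exponentially many different slopes. Locally, the background depends on only two parameters, through one of two convex functions in the plane. Up to sign, these functions are hives in the sense of Knutson and Tao~\cite{KT}. They are chosen so that the equations carried by the wires force a slope to double, in the spirit of von Staudt's constructions. A Gray code lets us chain exponentially many copies without interference.

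\subsection{Two Templates}\label{sec:templates}

Define the \emph{templates}
\begin{align*}
\varphi(s,t)&=\max\{0,\ s,\ t,\ s+t-3,\ 2s-6,\ 2t-6\},\\
\varphi'(s,t)&=\max\{0,s,t\}+\max\{0,s,t-6\}+2\max\{0,s-6\}.
\end{align*}
With $\chi(s)=\max\{0,s,2s-6\}$ we have
\begin{equation}\label{eq:ends}
\varphi=\varphi'=\chi(t)\ \text{ if } s\le0,\qquad\qquad \varphi=\chi(s)\ \text{ and }\ \varphi'=2\chi(s)\ \text{ if } t\le0 .
\end{equation}
A \emph{cell} is a maximal region on which a template is affine, and $C_{ij}$ denotes the cell with gradient $(i,j)$. The table lists the cells we need, together with \emph{marked points} in their interiors.
\[
\begin{array}{l|l|l|l}
 &\varphi&\varphi'&\text{marked points}\\ \hline
C_{00}& s,t\le0 & s,t\le0 & (-1,-21.5),\ (-21.5,-1)\\
C_{01}& 0\le t\le6,\ s\le\min\{t,3\} & 0\le t\le6,\ s\le0 & (-1,1)\\
C_{02}& t\ge6,\ t-s\ge3 & t\ge6,\ t-s\ge6,\ s\le6 & (-17.5,7)\\
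C_{11}& s,t\ge3,\ |s-t|\le3 & 0\le s\le6,\ 0\le t-s\le6 & (4,5)\\
C_{10}& 0\le s\le6,\ t\le\min\{s,3\} & & (1,-20.5)\\
C_{20}& s\ge6,\ s-t\ge3 & 0\le s\le6,\ t\le s & (1,-20.5)\text{ for }\varphi'
\end{array}
\]
The edges of the cells are called \emph{creases}. Each crease lies on a line on which $s$, $s-t$ or $t$ is a constant integer. We say that it has \emph{class} $1$, $2$ or $3$, respectively.

Let $Q=[-30,8]^2$. For each template, fix the following paths in the interior of $Q$. Join any two marked points of the same cell, possibly equal, by a segment. If two cells share a crease that meets the interior of $Q$, join their marked points by polygonal paths that cross this crease and meet no other.

Now fix a multiple $\kappa\ge12$ of $4$, so large that each of these finitely many paths is at $\ell_\infty$ distance more than $10/\kappa$ from the boundary of $Q$ and from all creases that it does not cross. This $\kappa$ is an absolute constant.

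\subsection{The Construction}

\paragraph{Items}
Let $\ell\ge2$. There are $2\ell$ \emph{blocks} $X_i^0,X_i^1$, for $1\le i\le\ell$. Each block has $100\kappa$ items and is partitioned into \emph{block pairs}. There are also nine special items, named $k,k',k''$ for $k=1,2,3$. Thus $n=200\kappa\ell+9$. Put
\[
r=100\kappa\ell+50\kappa+3,\qquad N=2^\ell-1,\qquad M=24\kappa2^N .
\]
Let $z_0,\dots,z_N$ list $\{0,1\}^\ell$ so that consecutive words differ in one bit. Define the \emph{arms}
\[
F_\tau=\{1,1',1''\}\cup\bigcup_i X_i^{z_\tau(i)}\quad(0\le\tau\le N),\qquad
H_\tau=F_\tau\cup F_{\tau+1}\cup\{2,2',2''\}\quad(0\le\tau<N).
\]
The arms are distinct, and $F_\sigma\subseteq H_\tau$ only for $\sigma\in\{\tau,\tau+1\}$. A \emph{chart} is a pair of arms $(F,H)$ with $F\subseteq H$. In a chart, the items of $F$, of $H\setminus F$ and of $U\setminus H$ have \emph{class} $1$, $2$ and $3$, respectively. So the items $k,k',k''$ always have class $k$, and each block lies within one class.

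\paragraph{The background}
For an $r$-set $B$, its \emph{offset} from an arm $F$ is $u=|F\setminus B|-2$, and its offset from an arm $H$ is $w=|B\setminus H|-1$. An arm is \emph{active} at $B$ if the offset is less than $8\kappa$. The \emph{position} of $B$ in the chart $(F,H)$ is
\[
(s,t)=(8-u/\kappa,\ 8-w/\kappa).
\]
Define
\begin{equation}\label{eq:x}
x(B)=\begin{cases}
\kappa2^\tau\varphi(s,t)&\text{in the chart }(F_\tau,H_\tau),\\
\kappa2^\tau\varphi'(s,t)&\text{in the chart }(F_{\tau+1},H_\tau),
\end{cases}
\end{equation}
using any chart that includes all arms active at $B$.

\begin{lemma}\label{lem:background}
The function $x$ is well defined, $0\le x\le M$, and $-x$ satisfies the exact four-point condition. If the position of $B$ in a chart lies in $Q$, then the formula of that chart holds at $B$ and at all its neighbors.
\end{lemma}

\begin{proof}
Consider two distinct arms that do not form a chart. We claim that the offsets of any $r$-set from them sum to at least $50\kappa-5$. Indeed,
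\begin{align*}
|F\setminus B|+|F'\setminus B|&\ge|F\cup F'|-r\ge50\kappa,\\
|B\setminus H|+|B\setminus H'|&\ge r-|H\cap H'|\ge50\kappa-3,\\
|F\setminus B|+|B\setminus H|&\ge|F\setminus H|\ge100\kappa\qquad\text{if }F\not\subseteq H.
\end{align*}
A swap changes an offset by at most $1$. So all arms that are active at sets within two swaps of $B$ belong to one chart. If several charts include the arms active at $B$, then at most one arm is active, and the formulas agree by \eqref{eq:ends}. Both templates lie between $0$ and $24$ when $s,t\le9$, which gives the bounds on $x$. A position in $Q$ means that $u,w\le38\kappa$. Then all other offsets are at least $12\kappa-5$, which proves the last assertion.

For the four-point condition, note that the formula of one chart holds at all six sets involved. Two of the items $a,b,c,d$ have the same class, say $a$ and $b$. Then $x(Rac)+x(Rbd)=x(Rad)+x(Rbc)$, and it remains to show that $x(Rab)+x(Rcd)$ is at least this large.

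A swap changes $(u,w)$ by $0$, $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,1)$. The lines on which $u$, $w$ or $u-w$ is an integer cut the plane into triangles, and the template is affine on each triangle. So it is affine on the segment between the positions of $Rac$ and $Rbd$, which is a side of a triangle or a single point. The positions of $Rab$ and $Rcd$ have the same midpoint as this segment, and convexity gives the inequality.
\end{proof}

Call an $r$-set $Z$ \emph{flat} if there is a vector $p$ with $x(Z-a+b)=p_b-p_a$ for all $a\in Z$ and $b\notin Z$. If the position of $Z$ in some chart lies in $Q$ and on no crease, then $Z$ is flat. This is because the six triangles around that position lie in one cell. Call $Z$ \emph{shallow} if $x\le24\kappa$ at $Z$ and at all its neighbors. If the position of $Z$ in the first chart $(F_0,H_0)$ lies in $Q$, then $Z$ is shallow.

\paragraph{The dents}
For $k=1,2,3$ put $I_k=\{1,2,3\}\setminus\{k\}$. Define the disjoint \emph{tags}
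\[
T_1=\{1',2''\},\qquad T_2=\{2',3''\},\qquad T_3=\{3',1''\}.
\]
A \emph{codeword} is an $r$-set that consists of whole block pairs together with one of the special parts
\[
\{1,2,3\},\qquad\{1,2,3\}\cup T_k,\qquad\{k\}\cup T_k .
\]
A codeword whose special part is $\{1,2,3\}$ is a \emph{junction}.

No two codewords are neighbors. Indeed, two distinct special parts of equal size differ in at least four items. If the block parts differ, they differ in a whole pair, and then the codewords differ in at least four items because their sizes are equal.

Let $\omega(B)=-x(B)-3M$ if $B$ is a flat codeword, and $\omega(B)=-x(B)$ for all other $r$-sets. Put
\[
f_0(S)=\max_{|B|=r}\{\omega(B)-5M|B\setminus S|\}.
\]
Since $-4M\le\omega\le0$, the function $f_0$ agrees with $\omega$ on $r$-sets. Finally, obtain $f$ from $f_0$ by subtracting $3M$ at every codeword that is shallow and not flat. A \emph{dent} is a codeword that is flat or shallow. Thus on $r$-sets, $f=-x-3M$ at dents and $f=-x$ elsewhere.

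\begin{claim}\label{cla:approx}
The function $f$ is monotone, submodular and $48\kappa$-GS.
\end{claim}

\begin{claim}\label{cla:far}
No GS function is $\Delta$-close to $f$ for $\Delta<2^N/4$.
\end{claim}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:distance}]
Subtract $f(\emptyset)$ to turn $f$ into a valuation. The two claims give $K(n)\ge2^N/(192\kappa)$ for $n=200\kappa\ell+9$, where $N=2^\ell-1$. For other values of $n$, add dummies.
\end{proof}

The normalized valuation has $f(U)\le5Mn$, which justifies the remark after Theorem~\ref{thm:distance}.

\subsection{Proofs of Claims \ref{cla:approx} and \ref{cla:far}}

\begin{proof}[Proof of Claim~\ref{cla:approx}]
We first check that $\omega$ satisfies the exact four-point condition. Suppose that one of the three sums involves a flat codeword $Z$. The other two sums involve only neighbors of $Z$, so they are the same for $\omega$ as for $-x$. By flatness they are equal. By Lemma~\ref{lem:background} the first sum was not larger than them for $-x$, and it has only decreased. So $f_0$ is GS by Theorem~\ref{thm:extend}.

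The function $f_0$ is monotone and nonpositive, and it is at most $-5M$ on sets of size less than $r$. Let $Z$ be a codeword that is shallow and not flat. Then $f(Z)\ge-4M$, so lowering the value at $Z$ preserves monotonicity. For $a\in Z$ and $b\notin Z$ we have
\[
f(Z-a+b),\ f(Z+b)\in[-24\kappa,0],\qquad f(Z-a)\in[-5M-24\kappa,-5M].
\]
Lowering $Z$ can harm \eqref{eq:sub} only when $Z$ is on the right side. In that case the right side is at least $-4M-24\kappa$ and the left side is at most $-5M$. So $f$ is submodular.

Now consider three sums as in \eqref{eq:trip}, one of which involves $Z$. No other codeword occurs among the six sets. By the displayed bounds, the other two sums differ by at most $48\kappa$. The sum involving $Z$ was at most their maximum for $f_0$, and it has only decreased. So \eqref{eq:trip} holds with error $48\kappa$.
\end{proof}

For Claim~\ref{cla:far}, suppose that $g$ is GS and $\Delta$-close to $f$, where $4\Delta<2^N\le M$.

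Let $Z$ be a dent, and take distinct $a,a'\in Z$ and distinct $b,b'\notin Z$. The sum $g(Z)+g(Z-a-a'+b+b')$ is at most $-3M+2\Delta$. The other two sums in the four-point condition are at least $-2M-2\Delta$, which is larger. So these two sums are equal:
\[
g(Z-a+b)+g(Z-a'+b')=g(Z-a+b')+g(Z-a'+b).
\]
Hence there is a vector $p^Z$ with $g(Z-a+b)=p^Z_b-p^Z_a$ for all $a\in Z$ and $b\notin Z$. If $I_k=\{i,j\}$ with $i<j$ is contained in $Z$ or disjoint from $Z$, we call $p_i^Z-p_j^Z$ the \emph{$k$-rate} of $Z$. For a dented junction $J$ write
\[
\alpha(J)=p^J_1-p^J_2,\qquad\beta(J)=p^J_2-p^J_3 .
\]
Its $3$-rate is $\alpha$, its $1$-rate is $\beta$, and its $2$-rate is $\alpha+\beta$.

If two dents $Rij$ and $Rcd$ differ by exchanging $I_k=\{i,j\}$ for another pair, they have the same $k$-rate, since both rates equal $g(Ric)-g(Rjc)$. This is what makes wires possible.

\begin{lemma}[Wires]\label{lem:wire}
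Fix a chart, and let $J,J'$ be junctions whose positions are marked points.
\begin{enumerate}
\item If the positions lie in the same cell, then $J$ and $J'$ have the same $k$-rate for every $k$.
\item If they lie in cells that share a crease of class $k$ meeting the interior of $Q$, then $J$ and $J'$ have the same $k$-rate.
\item In the first chart, the conclusion of part 1 holds in the situation of part 2 as well.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $J$ and $J'$ are flat, so they are dents. A junction with offsets $u,w$ misses $u$ block items of class $1$. It contains $w$ block items of class $3$ and $50\kappa+u-w$ block items of class $2$. Therefore all even $u,w\in[0,38\kappa]$ are offsets of junctions. Within this range, we can change $u$ or $w$ by $2$ by replacing one block pair with another. Junctions with the same position are connected by such replacements within the classes.

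It follows that there are junctions $J=J_0,J_1,\dots,J_q=J'$, each obtained from the previous one by replacing one block pair, whose positions stay within $2/\kappa$ of the path fixed in Section~\ref{sec:templates}. Consider the sequence of codewords
\[
J_0,\quad J_0-I_k+T_k,\quad (J_0\cap J_1)+T_k,\quad J_1-I_k+T_k,\quad (J_1\cap J_2)+T_k,\quad\dots,\quad J_q-I_k+T_k,\quad J_q .
\]
Consecutive members differ by exchanging $I_k$ for another pair. So it suffices to show that the inner members are dents.

Each inner member is within two swaps of some $J_h$. Its position therefore lies in $Q$, within $4/\kappa$ of the path, and avoids all creases that the path does not cross. This proves part 1. It also proves part 3, because in the first chart these codewords are shallow.

For part 2 we must also avoid the crease of class $k$. The numbers of items of classes $1$, $2$ and $3$ in any $r$-set are
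\[
100\kappa\ell+1-u,\qquad 50\kappa+1+u-w,\qquad w+1 .
\]
On a crease of class $k$ the corresponding quantity $u$, $u-w$ or $w$ is a multiple of $\kappa$. So a set on such a crease has an odd number of items of class $k$. But an inner member has an even number of them: the item $k$, exactly one item of $T_k$, and whole block pairs.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cla:far}]
Fix a chart. By part 1 of Lemma~\ref{lem:wire}, each cell $C_{ij}$ with a marked point has well-defined rates $(\alpha,\beta)$. Let $\rho_{ij}\in\mathbb R^2$ be these rates minus the rates of $C_{00}$. By part 2, crossing a crease of class $1$ preserves $\beta$, crossing one of class $2$ preserves $\alpha+\beta$, and crossing one of class $3$ preserves $\alpha$. All creases used below meet the interior of $Q$, as can be read from the table.

In a chart with template $\varphi$, we argue in three steps.
\begin{itemize}
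\item The cell $C_{00}$ meets $C_{10}$ in class $1$ and $C_{01}$ in class $3$, and these two cells meet each other in class $2$. So $\rho_{10}=(a,0)$ and $\rho_{01}=(0,a)$ for some $a$.
\item The cell $C_{11}$ meets $C_{10}$ in class $3$ and $C_{01}$ in class $1$. So $\rho_{11}=(a,a)$.
\item The cell $C_{02}$ meets $C_{01}$ in class $3$ and $C_{11}$ in class $2$. So $\rho_{02}=(0,2a)$.
\end{itemize}

In a chart with template $\varphi'$, the cells $C_{00},C_{01},C_{02}$ are joined by creases of class $3$, so $\rho_{02}=(0,b)$ for some $b$. The cells $C_{02},C_{11},C_{20}$ are joined by creases of class $2$, and $C_{20}$ meets $C_{00}$ in class $1$. So $\rho_{20}=(b,0)$.

To pass between charts we use junctions that lie at marked points of two charts at once.

For an arm $F_\tau$ and $u\in\{9\kappa,7\kappa\}$, take all but $u$ of its block items. Add $25\kappa+u/2$ items from each of two blocks outside $F_\tau$. These two blocks are to include $F_{\tau-1}\setminus F_\tau$ and $F_{\tau+1}\setminus F_\tau$, whenever those are defined. All these numbers are even, so by using whole pairs and adding $\{1,2,3\}$ we get junctions $J_\tau^-$ and $J_\tau^+$. In every chart that includes $F_\tau$, their positions are $(-1,-21.5)$ and $(1,-20.5)$. Put
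\[
a_\tau=\alpha(J_\tau^+)-\alpha(J_\tau^-).
\]

For an arm $H_\tau$ and $w\in\{9\kappa,\kappa\}$, take the blocks of $F_\tau\cap F_{\tau+1}$. Add $75\kappa-w/2$ items from each of the other two blocks of $H_\tau$, and $w$ block items outside $H_\tau$. This gives two junctions whose positions are $(-21.5,-1)$ and $(-17.5,7)$ in both charts that include $H_\tau$. Let $b_\tau$ be the value of $\beta$ at the second minus its value at the first.

The chart $(F_\tau,H_\tau)$ gives $b_\tau=2a_\tau$, and the chart $(F_{\tau+1},H_\tau)$ gives $a_{\tau+1}=b_\tau$. Part 3 of Lemma~\ref{lem:wire} gives $a_0=0$. Hence $a_N=0$.

On the other hand, $\alpha(J)=g(J-2+c)-g(J-1+c)$ for any item $c\notin J$, where $1$ and $2$ are the special items. The first of these two sets has $s$ larger by $1/\kappa$, and the same $t$. By \eqref{eq:x} in the chart $(F_N,H_{N-1})$, the same difference computed with $f$ equals $-2^N$ at $J_N^+$ and $0$ at $J_N^-$. So $|a_N|\ge2^N-4\Delta>0$, a contradiction.
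\end{proof}

\section{Computing Approximate Equilibria}\label{sec:alg}

\subsection{Simultaneous Swaps}

The following lemma is a robust version of Murota's unique-max lemma~\cite{Mur96}. It says that several swaps can be made together if their pairing beats every other pairing by a margin.

\begin{lemma}\label{lem:simul}
Let $i_1,\dots,i_q\in S$ and $j_1,\dots,j_q\notin S$ be distinct, and put $g_{st}=f(S-i_s+j_t)-f(S)$. Suppose that all pairs of sets within $q$ swaps of each other have exchange error at most $\eta$. Suppose also that every cyclic sequence $s_1,\dots,s_\ell,s_{\ell+1}=s_1$ of $\ell\ge2$ distinct indices satisfies
\begin{equation}\label{eq:margin}
\sum_{h=1}^{\ell}(g_{s_hs_{h+1}}-g_{s_hs_h})<-\ell\eta .
\end{equation}
Then $f(S-\{i_1,\dots,i_q\}+\{j_1,\dots,j_q\})-f(S)\ge\sum_s g_{ss}-q\eta$.
\end{lemma}

\begin{proof}
By \eqref{eq:margin}, all cycles have negative weight when the arc $s\to t$ has weight $g_{st}-g_{ss}+\eta$. So there are potentials with $g_{st}-g_{ss}+\eta<\pi_t-\pi_s$ for all $s\ne t$. Subtract from $f$ the additive function that gives $j_t$ the value $\pi_t$ and gives $i_s$ the value $\pi_s-g_{ss}$. This changes neither the exchange errors nor the assertion. We may thus assume that $g_{ss}=0$, and that $g_{st}<-\eta$ for $s\neq t$.

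For index sets $I,J$ of equal size, let $S_{I,J}=S-\{i_s:s\in I\}+\{j_t:t\in J\}$ and $W(I,J)=f(S_{I,J})$. Take $b\notin J$, and apply the exchange inequality to $S-i_b+j_b$ and $S_{I,J}$, with the item $j_b$. The partner of $j_b$ is either some $j_t$ with $t\in J$, or it is $i_b$. Accordingly, one of the following holds:
\begin{enumerate}
\item[(a)] $W(I,J-t+b)\ge W(I,J)-g_{bt}-\eta>W(I,J)$ for some $t\in J$;
\item[(b)] $b\notin I$ and $W(I+b,J+b)\ge W(I,J)-\eta$.
\end{enumerate}
If $J\ne I$, we can choose $b\in I\setminus J$, and then (a) must hold. So $W(I,\cdot)$ is maximized at $J=I$. Consequently, for $J=I$ and $b\notin I$, it is (b) that holds. Adding the indices one at a time proves the lemma.
\end{proof}

\subsection{The Algorithm}

We treat both cases of Theorem~\ref{thm:equilibrium} together. Let $\eta_k$ bound the exchange error of pairs within $k$ swaps of each other, and define a threshold $\psi(k)$, as follows.
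\[
\begin{array}{lll}
\eps\text{-GS valuations:}&\eta_k=2(k-1)\eps,&\psi(k)=2k\eps;\\[2pt]
\eps\text{-exchange condition:}&\eta_k=\eps,&\psi(k)=\big(2+\sum_{d<k}1/d\big)\eps .
\end{array}
\]
The first line uses Lemma~\ref{lem:exchange}. In both cases $\psi$ is increasing, and
\begin{equation}\label{eq:psi}
\psi(k)\ge\eta_k+\eps,\qquad\qquad d\,(\psi(k)-\psi(d))\ge\eta_k\quad\text{for }1\le d<k .
\end{equation}

The \emph{trade graph} of an allocation has vertex set $U\cup\{0\}$, where $0$ stands for no item. Bidder $a$ has an arc $i\to j$ for every $i\in S_a\cup\{0\}$ and $j\in(U\setminus S_a)\cup\{0\}$. The \emph{gain} of this arc is $f_a(S_a-i+j)-f_a(S_a)$. In particular, loops at $0$ have gain $0$. A closed walk with $k\le n+1$ arcs is \emph{profitable} if its total gain exceeds $k\psi(k)$.

A shortest profitable walk can be found by dynamic programming. It is a simple cycle. Otherwise it would split into two shorter closed walks, and one of them would be profitable because $\psi$ is increasing. To \emph{execute} a simple cycle, each bidder gives up the tails of her arcs and receives their heads. The result is again an allocation.

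\begin{lemma}\label{lem:improve}
Executing a shortest profitable cycle increases the welfare by more than $\eps$.
\end{lemma}

\begin{proof}
Let $C$ be the cycle, with length $k$ and gain $G>k\psi(k)$. Fix a bidder, and let $i_s\to j_s$, for $1\le s\le q$, be her arcs on $C$. If $0$ occurs as a tail, represent it by a dummy in her bundle. If it occurs as a head, represent it by another dummy outside her bundle. We verify \eqref{eq:margin} with $\eta=\eta_k$.

For $s\ne t$, let $P_{st}$ be the part of $C$ that starts just after arc $t$ and ends with arc $s$. Let $G_{st}$ be its gain and $d_{st}$ its number of arcs, so that $1\le d_{st}<k$. Replacing its last arc by the bidder's arc $i_s\to j_t$ yields a closed walk with $d_{st}$ arcs. This walk is not profitable, and therefore
\[
g_{st}-g_{ss}\le d_{st}\psi(d_{st})-G_{st}.
\]
Along a cyclic sequence of indices, the parts $P_{s_hs_{h+1}}$ join up into a closed walk that goes around $C$ a positive whole number of times. Writing $d_h=d_{s_hs_{h+1}}$, their total gain is $(G/k)\sum_h d_h$. By \eqref{eq:psi},
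\[
\sum_{h=1}^\ell(g_{s_hs_{h+1}}-g_{s_hs_h})<\sum_{h=1}^\ell d_h\big(\psi(d_h)-\psi(k)\big)\le-\ell\eta_k .
\]
Now apply Lemma~\ref{lem:simul} to every bidder. The welfare increases by at least $G-k\eta_k$, which exceeds $k\eps$ by \eqref{eq:psi}.
\end{proof}

\begin{lemma}\label{lem:prices}
Put $\mu=\psi(n+1)+\eta_n$. If there is no profitable walk, we can compute prices that form a $2n\mu$-equilibrium with the current allocation.
\end{lemma}

\begin{proof}
Every simple cycle has average gain at most $\lambda=\psi(n+1)$. A shortest path computation therefore gives numbers $p_j$, with $p_0=0$, such that each arc $i\to j$ has gain at most $\lambda+p_j-p_i$. Put $u_a(S)=f_a(S)-p(S)$. Then no single swap, addition or deletion improves $u_a(S_a)$ by more than $\lambda$.

Let $T$ be any bundle. Pad the smaller of $S_a$ and $T$ with dummies, which have price $0$, so that the sizes agree. The two sets are within $\min\{n,|S_a\triangle T|\}$ swaps of each other. If they differ, the exchange inequality gives $i$ and $j$ with
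\[
u_a(T)\le u_a(T+i-j)+u_a(S_a-i+j)-u_a(S_a)+\eta_n\le u_a(T+i-j)+\mu .
\]
The set $T+i-j$ is one swap closer to $S_a$. Repeating the step gives $u_a(T)\le u_a(S_a)+\mu|S_a\triangle T|$.

Now raise the price of every item by $\mu$. At the new prices, the utility of $T$ exceeds that of $S_a$ by at most
\[
\mu|S_a\triangle T|-\mu|T\setminus S_a|+\mu|S_a\setminus T|\le2\mu|S_a| .
\]
These bounds sum to $2n\mu$. Finally, a bidder who does not hold item $j$ has an arc $0\to j$ of nonnegative gain. So $p_j\ge-\lambda$, and the new prices are nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equilibrium}]
Start with any allocation, and let $L\ge0$ be the least integer with $2^L\eps\ge V$. Run one phase for each of the values $\eps'=2^L\eps,2^{L-1}\eps,\dots,\eps$. In a phase, execute shortest profitable cycles, defined with $\eps'$ in place of $\eps$, until none remains. After the last phase, apply Lemma~\ref{lem:prices}. In the two cases we have $\mu=4n\eps$ and $\mu\le(4+\ln n)\eps$, respectively, which gives the stated errors.

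The optimal welfare is at most $nV$, so by Lemma~\ref{lem:improve} the first phase executes at most $n$ cycles. By Lemma~\ref{lem:prices} and Observation~\ref{obs:weak}, each later phase starts within $O(n^2\eps')$ of the optimum. It therefore executes $O(n^2)$ cycles. Building a trade graph takes $O(mn^2)$ value queries.
\end{proof}

\appendix

\section{Tightness and the Converse}\label{app:tight}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
\emph{Part 1.} Let $f_1(S)=\eps\binom{|S|}2$ and $f_2(S)=n\eps\min\{|S|,n/2\}$. Both are $\eps$-GS. An optimal allocation gives $n/2$ items to each bidder. A fractional allocation can give the first bidder all of $U$ with probability $1/2$, and the second bidder a uniformly random half of $U$. This is better by $\eps\big(\frac12\binom n2-\binom{n/2}2\big)=n^2\eps/8$. Apply Observation~\ref{obs:weak}.

\emph{Part 2.} We use a standard hidden set argument, as in~\cite{SV,FFT}. Choose $T\subseteq U$ uniformly at random and let $z(S)=|S\cap T|-|S\setminus T|-n/8$. Put
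\[
f_1(S)=n\eps|S|+\tfrac\eps4\max\{0,z(S)\}^2,\qquad f_2(S)=n\eps|S| .
\]
Both are valuations. The differences $f_1(Sij)+f_1(S)-f_1(Si)-f_1(Sj)$ have absolute value at most $\eps/2$, so $f_1$ is $\eps$-GS.

For a fixed set $S$, Hoeffding's inequality gives $\Pr[z(S)>0]\le e^{-n/128}$. Consider an algorithm that makes $q$ queries, and follow its run when all answers are $n\eps|S|$. Except with probability $(q+1)e^{-n/128}$, these answers are correct and its output has welfare $n^2\eps$. But except with probability $e^{-n/8}$ we have $|T|\ge n/4$. In that case giving $T$ to the first bidder yields welfare at least $n^2\eps+n^2\eps/256$.

\emph{Part 3.} Suppose that \eqref{eq:trip} fails for $S,i,j,k$. A failure of \eqref{eq:sub} is the special case in which $k$ is a dummy. Write $A=f(Si)$, $B=f(Sj)$, $C=f(Sik)$ and $D=f(Sjk)$. Define the nonnegative numbers
\[
w_i=\frac{A+C}2,\qquad w_j=\frac{B+D}2,\qquad w_k=\frac{C-A+D-B}2 .
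\]
Let $R=U\setminus Sijk$, and let $Y$ be large. The valuation $h$ is the sum of two parts on disjoint sets of items, and it is GS. The first part is additive, with value $Y$ for each item of $R$ and value $w_k$ for $k$. The second is unit-demand, with values $Y+w_i$ for $i$ and $Y+w_j$ for $j$.

Some optimal allocation gives $S$ to $f$, and gives $R$ and exactly one of $i,j$ to $h$. Comparing the four such allocations, the optimal welfare is
\[
Y(|R|+1)+\tfrac12(C+D)+\tfrac12\max\{A+D,\ B+C\}.
\]
Now give $f$ one of the sets $Sij$ and $Sk$, and give $h$ one of the sets $Ri$ and $Rjk$, each with probability $1/2$. This fractional allocation has value
\[
Y(|R|+1)+\tfrac12(C+D)+\tfrac12\big(f(Sij)+f(Sk)\big),
\]
which is larger by more than $\eps/2$. Apply Observation~\ref{obs:weak}.
\end{proof}

Since every $\eps$-GS function satisfies the $2n\eps$-exchange condition, parts 1 and 2 also show that an error of $\Omega(n\eta)$ is unavoidable under the $\eta$-exchange condition.

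\end{document}
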